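\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\HH}{\mathcal{H}}
\numberwithin{equation}{section}

\begin{document}

\title{Large time behaviour of HJB equations in infinite dimension\\ with arbitrarily degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
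Hu, Madec and Richou proved that, when the noise operator $G$ is invertible, the solution of a semilinear HJB equation in a Hilbert space approaches the ergodic solution exponentially fast. Under their assumptions on the drift, we obtain exponential convergence for every bounded $G$, with an exponent that does not depend on $G$. It holds in mean square for continuous data, and pointwise if the data are H\"older or the system is null controllable. If the drift is only exponentially stable, we characterise exponential convergence in mean square. We also show that for H\"older data convergence always takes place, at a polynomial rate whose optimal exponent we compute.
\end{abstract}

\section{Introduction}

Let $H$ and $\Xi$ be real separable Hilbert spaces. The subject of this paper is the behaviour for large $t$ of the solution of
\begin{align}\label{HJB}
\left\{\begin{array}{ll}
\partial_t u(t,x)=\LL u(t,x)+f(x,\nabla u(t,x)G), & (t,x)\in\R_+\times H,\\
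u(0,x)=g(x), & x\in H,
\end{array}\right.
\end{align}
where $f$ is $l$-Lipschitz in its second argument and $\LL$ is the formal generator of the Ornstein--Uhlenbeck process
\[
\der X_t=AX_t\der t+G\der W_t .
\]
Solutions are understood through the associated BSDE. One expects them to be attracted by a solution $(v,\lambda)$ of the ergodic equation $\LL v+f(x,\nabla vG)=\lambda$. Hu, Madec and Richou \cite[Theorem 4.4]{HMR} proved that, for continuous data growing like $|x|^\mu$,
\begin{align}\label{old}
|u(T,x)-\lambda T-v(x)-L|\le C(1+|x|^{2+\mu})e^{-\hat\eta T}
\end{align}
for some constant $L$. They assume that $A$ is dissipative, that $|e^{tA}|\le Me^{-\eta t}$, that the Hilbert--Schmidt norm of $e^{tA}$ is $O(t^{-\gamma})$ with $\gamma<1/2$, and that \emph{$G$ is invertible}. The last assumption excludes, for instance, every SPDE driven by finitely many Brownian motions. We determine what happens without it.

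\begin{enumerate}
\item \emph{Under the same assumptions on $A$, the convergence is exponential for every bounded $G$} (Theorem \ref{thexp}). For the continuous data of \cite{HMR} it holds in $L^2(\nu)$, where $\nu$ is the invariant measure of $X$. It holds pointwise, with the weight $1+|x|^\mu$, if the data are H\"older in $x$ or if $(A,G)$ is null controllable. The second case contains \eqref{old}. The exponents do not depend on $G$. Without H\"older continuity or controllability, the pointwise statement is false.
\item If $A$ is only exponentially stable, exponential convergence in $L^2(\nu)$ for all continuous data is equivalent to a spectral gap condition on $(A,G)$. This condition can fail when $\gamma=1/2$ (Proposition \ref{converse} and Remark \ref{sharp}).
\item For any exponentially stable $A$, any admissible $G$ and $\alpha$-H\"older data, $u(T,x)-\lambda T-v(x)$ still converges, at the rate
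\[
T^{-2\alpha\eta/l^2}
\]
up to a power of $\log T$ (Theorem \ref{thpol}). This exponent is optimal for all $\alpha$, $\eta$ and $l$ (Theorem \ref{thlow}). In particular the exponential rate does not extend to all stable drifts.
\end{enumerate}

The method is as follows. As in \cite{HMR}, the difference of two solutions is an expectation under a Girsanov transformation with a bounded drift. This drift has no usable regularity, but it moves the state only inside the Cameron--Martin space $\HH$ of $\nu$. We therefore run a Harris-type argument along $\HH$. It needs $e^{tA}$ to be exponentially stable on $\HH$, and we prove that this is so for every $G$ by comparing traces computed in $\HH$ and in $H$. The polynomial rate balances two effects: the state forgets its past at rate $e^{-\eta s}$, while two drifted Wiener measures on $[0,s]$ may overlap by as little as $e^{-l^2s/2}$.

Estimates like \eqref{old} have been extended in finite dimension, with nondegenerate noise, by Hu and Lemonnier \cite{HL} and by Conforti \cite{Co}. For degenerate equations in finite dimension, convergence results without a rate are given in \cite{CGMT,CFP}. Ergodic BSDEs were introduced in \cite{FHT} and studied under weak dissipativity in \cite{DHT}. For degenerate noise in infinite dimension, \cite{FHT,CGT,GT} study the ergodic problem and its constant $\lambda$, and \cite{LLT} does so for equations with infinite delay. In that setting \cite[Remark 4.2]{HMR} gives $u(T,x)/T\to\lambda$. We know of no earlier result there on the convergence of $u(T,x)-\lambda T$ for a general Lipschitz $f$.

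Several of our tools are borrowed. The spectral gap condition is that of Chojnowska-Michalik and Goldys \cite{CG}; see also \cite{GN}. The weighted seminorm of Lemma \ref{coupling} follows Hairer and Mattingly \cite{HM}, and coupling by a shift of the noise is classical for SPDEs \cite{Ha}. Proposition \ref{propgap} was suggested by the M\"untz-type inequalities for exponential sums \cite{BE}. The counterexample is inspired by the majority rules of Bramson and Kalikow \cite{BK}.

Section 2 fixes the notation. Section 3 contains the estimates on the SDE, the BSDE and the EBSDE. The main results are stated and proved in Section 4, and Section 5 applies them to ergodic control.

\section{Notations}

Norms in $H$ and $\Xi$ and operator norms are written $|\cdot|$. The Hilbert--Schmidt and trace norms are $|\cdot|_2$ and $|\cdot|_1$. We write $\|\phi\|_0=\sup|\phi|$. For $\mu>0$, $\CC_\mu$ is the Banach space of continuous functions $\phi:H\to\R$ with $\sup_x|\phi(x)|(1+|x|)^{-\mu}<\infty$. We set
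\[
\chi(r)=\max(-1,\min(1,r)),\qquad \kappa(r)=\Pb(|N|>r),\quad N\sim\mathcal N(0,1).
\]

The cylindrical Wiener process $W$ in $\Xi$ is realised on its canonical space, with augmented filtration $(\F_t)$. If $\beta$ is a predictable $\Xi$-valued process and $\int_0^t|\beta_s|^2\der s$ is bounded, we put
\[
D^\beta_t=\exp\Big(\int_0^t\langle\beta_s,\der W_s\rangle-\frac12\int_0^t|\beta_s|^2\der s\Big),\qquad \Pb^\beta=D_t^\beta\,\Pb\ \text{ on }\F_t .
\]
Under $\Pb^\beta$, with expectation $\E^\beta$, the process $W^\beta=W-\int_0^\cdot\beta_s\der s$ is a Wiener process. The set of predictable $\beta$ with $|\beta|\le l$ is denoted by $\BB$. The letters $C$ and $c$ denote positive constants which may change from line to line. They never depend on time, on the starting point or on $\beta\in\BB$.

\section{Preliminaries}

\subsection{The forward SDE}

\begin{hypo}\label{HA}
There are $M,\eta>0$ and $\gamma\in[0,1/2)$ such that:
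\begin{enumerate}
\item $A$ generates a $C_0$-semigroup on $H$ with $|e^{tA}|\le Me^{-\eta t}$;
\item $G:\Xi\to H$ is bounded and $|e^{tA}G|_2\le Mt^{-\gamma}$ for $t>0$.
\end{enumerate}
\end{hypo}

This hypothesis is in force throughout. The next one is the smoothing assumption of \cite{HMR}. It implies the second point above for every bounded $G$.

\begin{hypo}\label{HS}
$|e^{tA}|_2\le Mt^{-\gamma}$ for $t>0$. In this case we set $\Lambda=\int_0^\infty|e^{tA}|_2^2\der t<\infty$.
\end{hypo}

Let $X_t^x=e^{tA}x+\int_0^te^{(t-s)A}G\der W_s$ and $\PP_t\phi(x)=\E\phi(X_t^x)$. Define
\[
J_tk=\int_0^te^{(t-s)A}Gk_s\der s,\qquad Q_t=\int_0^te^{sA}GG^*e^{sA^*}\der s,\qquad Q=Q_\infty .
\]
The operator $Q$ has finite trace, $Q=Q_t+e^{tA}Qe^{tA^*}$, and $\nu=\mathcal N(0,Q)$ is invariant for $\PP_t$. For $\beta\in\BB$,
\begin{align}\label{dec}
X_t^x=e^{tA}x+J_t\beta+\xi_t^\beta,\qquad \xi^\beta_t\sim\mathcal N(0,Q_t)\ \text{ under }\Pb^\beta .
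\end{align}
Since $|J_t\beta|\le C$ and $\tr Q_t\le\tr Q$, we have
\begin{align}\label{mom}
\E^\beta\exp(c|X_t^0|^2)\le C,\qquad |X_t^x-X_t^y|\le Me^{-\eta t}|x-y| .
\end{align}

The Cameron--Martin space $\HH=Q^{1/2}H$ of $\nu$ is the image of $L^2(\R_+;\Xi)$ under $k\mapsto\int_0^\infty e^{sA}Gk_s\der s$. Its norm $\|\cdot\|$ is the quotient norm \cite[Appendix B]{DZ}. In particular $\|J_tk\|\le|k|_{L^2(0,t)}$. The inclusion $\iota:\HH\to H$ satisfies $\iota\iota^*=Q$, so it is Hilbert--Schmidt. The restriction $U_t$ of $e^{tA}$ to $\HH$ is induced by the right translation of $k$, so it is a $C_0$-semigroup of contractions.

We say that $(A,G)$ \emph{has a gap at time $\tau>0$} if
\begin{align}\label{gap}
e^{\tau A}Qe^{\tau A^*}\le\tfrac14Q,\qquad\text{or equivalently}\qquad\|U_\tau\|\le\tfrac12 .
\end{align}
The existence of such a $\tau$ is the spectral gap condition of \cite{CG,GN}.

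\begin{proposition}\label{propgap}
Under Hypothesis \ref{HS}, for every bounded $G$ and every $t>0$,
\[
e^{tA}Qe^{tA^*}\le\frac{8\Lambda}{t}\,Q .
\]
In particular \eqref{gap} holds with $\tau=32\Lambda$.
\end{proposition}

\begin{proof}
The inequality is linear in $GG^*$. Replacing $G$ by $(GG^*+\varepsilon I)^{1/2}$ and letting $\varepsilon\to0$, we may assume that $G$ is invertible. Then
\begin{align}\label{null}
e^{tA}x=J_tk\quad\text{with}\quad k_s=t^{-1}G^{-1}e^{sA}x ,
\end{align}
so $e^{tA}$ defines an operator $B_t:H\to\HH$ of norm at most $Ct^{-1/2}$. As $B_t=B_{t/2}e^{tA/2}$, the function $|B_t|_2\le Ct^{-1/2}|e^{tA/2}|_2$ is integrable on $\R_+$. This is where $\gamma<1/2$ is used.

Complexify, and for $\mathrm{Re}\,z\ge0$ let $\widehat B(z)=\int_0^\infty e^{-zt}B_t\der t$, a Hilbert--Schmidt operator. The resolvents of the semigroup on $\HH$ and on $H$ are
\[
R=R(z)=\widehat B(z)\iota\qquad\text{and}\qquad R_H=\iota\widehat B(z).
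\]
Both are of trace class, and $\tr R^n=\tr R_H^n$ for $n=1,2$ by cyclicity. Moreover
\[
|R_H|_1\le\int_0^\infty|e^{tA/2}|_2^2\der t=2\Lambda .
\]
Since $U_t$ is a contraction semigroup, $R+R^*\ge0$ on $\HH$, so that $\tr(R+R^*)^2\le(\tr(R+R^*))^2$. Hence
\[
2\|R\|^2\le2\tr R^*R=\tr(R+R^*)^2-2\,\mathrm{Re}\tr R^2\le(4\Lambda)^2+2(2\Lambda)^2 ,
\]
and $\|R(z)\|\le4\Lambda$. This bound no longer involves $G$.

We conclude by the Gearhart--Pr\"uss argument. Let $a=1/(4\Lambda)$. The resolvent identity gives $\|R(i\omega)h\|\le2\|R(a+i\omega)h\|$ for real $\omega$. By Plancherel's theorem and contractivity,
\[
t\|U_th\|^2\le\int_0^\infty\|U_sh\|^2\der s\le4\int_0^\infty e^{-2as}\|U_sh\|^2\der s\le8\Lambda\|h\|^2 .
\]
Finally $e^{tA}Qe^{tA^*}=\iota U_tU_t^*\iota^*\le\|U_t\|^2Q$.
\end{proof}

\begin{lemma}\label{overlap}
If $\int_0^t|\beta_s-\beta_s'|^2\der s\le4r^2$ almost surely, then $\E[D_t^\beta\wedge D_t^{\beta'}]\ge\kappa(r)$.
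\end{lemma}

\begin{proof}
Under $\Pb^\beta$, the ratio $D^{\beta'}/D^\beta$ is the exponential of a continuous martingale whose bracket at time $t$ is at most $4r^2$. After a time change, its value at $t$ is $e^{B_\sigma-\sigma/2}$, where $B$ is a Brownian motion and $\sigma\le4r^2$ is a stopping time. The process $1\wedge e^{B_s-s/2}$ is a supermartingale, so
\[
\E[D_t^\beta\wedge D_t^{\beta'}]=\E^\beta\big[1\wedge D_t^{\beta'}/D_t^\beta\big]\ge\E\big[1\wedge e^{2rN-2r^2}\big]=2\Pb(N>r).\qedhere
\]
\end{proof}

A function $\Phi$ is \emph{$K$-Lipschitz along $\HH$} if $|\Phi(x+h)-\Phi(x)|\le K\|h\|$ for all $x\in H$ and $h\in\HH$. Under \eqref{gap} we set
\begin{align}\label{theta}
q=l\sqrt\tau,\qquad\theta=\frac{\kappa(2+5q)}{1+2q}<\frac14,\qquad\eta_1=\frac{\theta}{2\tau}.
\end{align}
Cutting $[0,t]$ into intervals of length at most $\tau$ gives
\begin{align}\label{Jb}
\|J_t\beta\|\le q\,(1+\tfrac12+\tfrac14+\cdots)=2q,\qquad t\ge0,\ \beta\in\BB .
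\end{align}

\begin{lemma}[Coupling along $\HH$]\label{coupling}
Assume \eqref{gap}. Let $\Phi$ be bounded and continuous, with $|\Phi(x+h)-\Phi(x)|\le K(1+\theta\|h\|)$ for all $x\in H$, $h\in\HH$.
\begin{enumerate}
\item $\Phi=\Phi_1+\Phi_2$, where $\Phi_1,\Phi_2$ are Borel, $0\le\Phi_1\le K$, and $\Phi_2$ is $K\theta$-Lipschitz along $\HH$.
\item For all $x\in H$, $h\in\HH$ and $\beta,\beta'\in\BB$,
\[
|\E^{\beta'}\Phi(X_\tau^{x+h})-\E^\beta\Phi(X_\tau^x)|\le(1-\theta)K(1+\theta\|h\|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $K=1$. The function $\Phi_2(x)=\inf_{h\in\HH}\{\Phi(x+h)+\theta\|h\|\}$ is upper semicontinuous and $\theta$-Lipschitz along $\HH$, and $\Phi-1\le\Phi_2\le\Phi$. This proves the first point.

Let $r=\|h\|$. By \eqref{dec}, $\E^\beta\Phi_2(X_\tau^x)$ is within $\theta q$ of $\PP_\tau\Phi_2(x)$, and likewise at $x+h$. Since $\|e^{\tau A}h\|\le r/2$,
\[
|\E^{\beta'}\Phi_2(X_\tau^{x+h})-\E^\beta\Phi_2(X_\tau^x)|\le\theta(2q+r/2).
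\]
By \eqref{gap}, $Q\le\frac43Q_\tau$. The range inclusion theorem \cite[Appendix B]{DZ} then gives a deterministic $k$ with $e^{\tau A}h=J_\tau k$ and $|k|_{L^2}\le\sqrt{4/3}\,\|e^{\tau A}h\|\le r$. If $\Theta$ is the translation of the path by $\int_0^\cdot k_s\der s$, then $X_\tau^{x+h}=X_\tau^x\circ\Theta$. The image of $\Pb^{\beta'}$ under $\Theta$ is $\Pb^{\beta''}$, with $\beta''=k+\beta'\circ\Theta^{-1}$, and $|\beta''-\beta|_{L^2(0,\tau)}\le2q+r$. Lemma \ref{overlap} yields
\[
|\E^{\beta'}\Phi_1(X_\tau^{x+h})-\E^\beta\Phi_1(X_\tau^x)|=|\E[(D_\tau^{\beta''}-D_\tau^\beta)\Phi_1(X_\tau^x)]|\le1-\kappa(q+r/2).
\]
As $\theta<1/4$, the two bounds add up to at most $(1-\theta)(1+\theta r)$ provided that
\[
\theta(1+2q)\le\kappa(q+r/2)+\theta r/4 .
\]
If $r\ge4(1+2q)$, the last term suffices. Otherwise $\kappa(q+r/2)\ge\kappa(2+5q)=\theta(1+2q)$.
\end{proof}

\subsection{The BSDE}

\begin{hypo}\label{Hf}
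The functions $f:H\times\Xi^*\to\R$ and $g:H\to\R$ are continuous, and for some $l,\mu>0$,
\[
|f(x,z)-f(x,z')|\le l|z-z'|,\qquad|f(x,0)|+|g(x)|\le C(1+|x|^\mu).
\]
\end{hypo}

For $\phi\in\CC_\mu$, the BSDE
\begin{align}\label{BSDE}
Y_t=\phi(X_T^x)+\int_t^Tf(X_s^x,Z_s)\der s-\int_t^TZ_s\der W_s,\qquad0\le t\le T,
\end{align}
has a unique square integrable solution \cite[Proposition 4.3]{FT1}. We put
\[
S_T\phi(x)=Y_0,\qquad u(T,x)=S_Tg(x).
\]
Under the assumptions of \cite{HMR}, $u$ is the mild solution of \eqref{HJB} \cite[Theorem 4.2]{FT2}. The same is true for any $G$ if the data are smooth enough \cite{FT1}. In general $u$ need not be differentiable, and we take this formula as the definition of the solution. By the Markov property, $Y_t=S_{T-t}\phi(X_t^x)$, so $S_{T+t}=S_tS_T$. Also $S_T(\phi+a)=S_T\phi+a$ for constant $a$.

We use two standard comparisons (see \cite{EPQ}). Let $(Y,Z)$ solve \eqref{BSDE}, and let $-\der Y'_s=f'_s\der s-Z'_s\der W_s$, all terms being square integrable. Write $f(X_s^x,Z_s)-f(X_s^x,Z'_s)=(Z_s-Z_s')\beta_s$ with $\beta\in\BB$. Then, for every stopping time $\rho\le T$,
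\begin{align}\label{lin}
Y_0-Y_0'=\E^\beta\Big[Y_\rho-Y'_\rho+\int_0^\rho\big(f(X_s^x,Z'_s)-f'_s\big)\der s\Big].
\end{align}
Next, with $c_l=2l^2+1$, It\^o's formula gives
\begin{align}\label{apriori}
|Y_0-Y_0'|^2+\frac12\E\int_0^Te^{c_ls}|Z_s-Z'_s|^2\der s\le\E\Big[e^{c_lT}|Y_T-Y'_T|^2+\int_0^Te^{c_ls}|f(X_s^x,Z_s')-f'_s|^2\der s\Big].
\end{align}
Together with \eqref{mom} and dominated convergence, these show that $S_T$ is a Lipschitz map from $\CC_\mu$ to itself, and that $S_T\phi$ is bounded in $\CC_\mu$ for bounded $T$. Moreover, if $w_t=S_t\phi-S_t\psi$, then for all $T,t,x$ there is $\beta\in\BB$ such that
\begin{align}\label{rep}
w_{T+t}(x)=\E^\beta w_T(X_t^x).
\end{align}

\subsection{The EBSDE}

We call $(v,\lambda)\in\CC_\mu\times\R$ an \emph{ergodic solution} if $v(0)=0$ and $S_Tv=v+\lambda T$ for all $T\ge0$. Equivalently, $v(0)=0$ and, for each $x$, the process $Y_t^x=v(X_t^x)$ solves, with some $Z^x$, the EBSDE
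\[
Y_t^x=Y_T^x+\int_t^T\big(f(X_s^x,Z_s^x)-\lambda\big)\der s-\int_t^TZ_s^x\der W_s,\qquad0\le t\le T<\infty .
\]
Existence will be obtained together with the convergence.

\section{Large time behaviour}

\subsection{Exponential rate}

The next hypothesis is needed only for the pointwise estimate.

\begin{hypo}\label{Hpt}
One of the following holds.
\begin{enumerate}
\item[(a)] $e^{t_0A}H\subset\HH$ for some $t_0>0$.
\item[(b)] For some $\alpha\in(0,1]$ and $m\ge0$,
\begin{align*}
|g(x)-g(y)|&\le C(1+|x|+|y|)^m|x-y|^\alpha,\\
|f(x,z)-f(y,z)|&\le C\big((1+|x|+|y|)^m+|z|\big)|x-y|^\alpha .
\end{align*}
\end{enumerate}
\end{hypo}

Condition (a) holds if $(A,G)$ is null controllable, and in particular, by \eqref{null}, if $G$ is invertible.

\begin{theorem}\label{thexp}
Assume Hypotheses \ref{HA} and \ref{Hf}. Assume either Hypothesis \ref{HS}, with $\tau=32\Lambda$, or more generally that $(A,G)$ has a gap at time $\tau$.
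\begin{enumerate}
\item There are $\lambda\in\R$ and $\bar v\in L^2(\nu)$ such that, with $\eta_1$ given by \eqref{theta},
\[
\|u(T,\cdot)-\lambda T-\bar v\|_{L^2(\nu)}\le Ce^{-\eta_1T},\qquad T\ge0 .
\]
Changing $g$ leaves $\lambda$ unchanged and changes $\bar v$ by a constant.
\item Under Hypothesis \ref{Hpt}, there are an ergodic solution $(v,\lambda)$, independent of $g$, and $L\in\R$ such that
\[
|u(T,x)-\lambda T-v(x)-L|\le C(1+|x|^\mu)e^{-\hat\eta T},\qquad T\ge0,\ x\in H .
\]
The exponent $\hat\eta>0$ depends only on $\tau,l,\eta,\mu$ and, in case (b), on $\alpha$ and $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g'$ satisfy the same assumptions as $g$, let $s\in[0,1]$, and set
\[
\phi=S_sg,\qquad w_T=S_T\phi-S_Tg'.
\]
We first show that $w_T$ tends to a constant. All estimates are uniform in $s$.

\emph{Step 1: $w_T$ is almost flat along $\HH$.} Fix $T$, and let $R=e^{\eta_1T}$ and $\phi_R=g'+R\chi(w_0/R)$. Since $|\phi-\phi_R|\le w_0^2/R$, \eqref{rep} and \eqref{mom} give
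\[
|S_T\phi(x)-S_T\phi_R(x)|\le CR^{-1}(1+|x|)^{2\mu}.
\]
The functions $\widetilde w_t=S_t\phi_R-S_tg'$ are continuous, satisfy \eqref{rep}, and are bounded by $R$. Applying the second point of Lemma \ref{coupling} $\lfloor T/\tau\rfloor$ times, we find
\[
|\widetilde w_T(x+h)-\widetilde w_T(x)|\le2R(1-\theta)^{\lfloor T/\tau\rfloor}(1+\theta\|h\|)\le Ce^{-\eta_1T}(1+\theta\|h\|).
\]
By the first point, there is a bounded Borel function $\Psi_T$, which is $Ce^{-\eta_1T}$-Lipschitz along $\HH$, such that
\begin{align}\label{flat}
|w_T(x)-\Psi_T(x)|\le Ce^{-\eta_1T}(1+|x|)^{2\mu}.
\end{align}

\emph{Step 2: convergence in $L^2(\nu)$.} By \eqref{dec} and \eqref{Jb}, $|\E^\beta\Psi_T(X_t^x)-\PP_t\Psi_T(x)|\le Ce^{-\eta_1T}$ for all $t$ and $\beta\in\BB$. With \eqref{rep} and \eqref{flat}, this gives
\begin{align}\label{key}
|w_{T+t}(x)-\PP_tw_T(x)|\le Ce^{-\eta_1T}(1+|x|)^{2\mu}\qquad\text{for all }t\ge0 .
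\end{align}
Integrating against $\nu$, we see that $\nu(w_T)$ has a limit $\ell$, with $|\nu(w_T)-\ell|\le Ce^{-\eta_1T}$. By Gaussian concentration \cite[Section 4.5]{Bo}, a Borel function which is $K$-Lipschitz along $\HH$ has variance at most $CK^2$ under $\nu$. Applying this to $\Psi_T$, we get
\begin{align}\label{L2}
\|w_T-\ell\|_{L^2(\nu)}\le Ce^{-\eta_1T}.
\end{align}

\emph{Step 3: pointwise convergence.} Assume Hypothesis \ref{Hpt}. Let $k=2\mu+m+1$, with $m=0$ in case (a). We claim that, for a suitable $t=t(T)$,
\begin{align}\label{osc}
|\PP_tw_T(x)-\PP_tw_T(y)|\le Ce^{-\eta_1T}(1+|x|+|y|)^k .
\end{align}
In case (a), take $t=t_0$. By the closed graph theorem $\|X^x_{t_0}-X^y_{t_0}\|\le C|x-y|$, and \eqref{osc} follows from \eqref{flat}.

In case (b), first apply \eqref{apriori} with $Y'=0$. It shows that the solution of \eqref{BSDE} with terminal function $g$ satisfies $\E\int_0^Te^{c_lr}|Z_r|^2\der r\le Ce^{c_lT}(1+|x|)^{2\mu}$. Then apply \eqref{apriori} to the solutions started from $x$ and $y$, and use \eqref{mom}. This gives
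\[
|S_Tg(x)-S_Tg(y)|\le Ce^{c_lT}(1+|x|+|y|)^{m+\mu}|x-y|^\alpha .
\]
The same bound holds for $g'$, hence for $w_T$. By \eqref{mom} again, the left side of \eqref{osc} is at most $Ce^{c_lT-\alpha\eta t}(1+|x|+|y|)^k$. We take $t=(c_l+\eta_1)T/(\alpha\eta)$.

Integrate \eqref{osc} against $\nu(\mathrm dy)$ and use \eqref{key}. We get $|w_{T+t(T)}(x)-\ell|\le Ce^{-\eta_1T}(1+|x|)^k$. Therefore
\[
|w_T(x)-\ell|\le Ce^{-\eta_2T}(1+|x|)^k,\qquad|w_T(x)-\ell|\le C(1+e^{-\mu\eta T}|x|^\mu),
\]
where $\eta_2=\eta_1$ in case (a) and $\eta_2=\alpha\eta\eta_1/(\alpha\eta+c_l+\eta_1)$ in case (b). The second bound comes from \eqref{rep} and \eqref{mom}. Use the first bound when $1+|x|\le e^{\eta_2T/(2k)}$ and the second otherwise. With $\hat\eta=\mu\min(\eta,\eta_2/(2k))$, we obtain
\begin{align}\label{pt}
|w_T(x)-\ell|\le C(1+|x|^\mu)e^{-\hat\eta T}.
\end{align}

\emph{Step 4: conclusion.} Take $g'=g$, so that $w_T=u(T+s,\cdot)-u(T,\cdot)$, and write $\ell(s)$ for the limit. The function $\ell$ is additive and bounded on $[0,1]$, so $\ell(s)=\lambda s$ for some $\lambda$. Summing \eqref{L2} over consecutive unit intervals shows that $u(T,\cdot)-\lambda T$ converges in $L^2(\nu)$, at the stated rate, to some $\bar v$. Under Hypothesis \ref{Hpt}, summing \eqref{pt} gives convergence in $\CC_\mu$ at the stated rate. By continuity of $S_t$,
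\[
S_t\bar v=\lim_{T\to\infty}\big(u(T+t,\cdot)-\lambda T\big)=\bar v+\lambda t .
\]
We set $L=\bar v(0)$ and $v=\bar v-L$. The dependence on $g$ follows by taking $s=0$ and an arbitrary $g'$.
\end{proof}

\begin{rema}\label{remF}
In case (a) any ergodic solution is an admissible $g$. So the ergodic solution is unique, and it is that of \cite{HMR} when $G$ is invertible. A nonlinear drift $GF_0(x)$ with $F_0$ bounded and H\"older is covered by replacing $f$ with $f(x,z)+zF_0(x)$. For invertible $G$ this includes the bounded Lipschitz drifts of \cite{HMR}.
\end{rema}

The gap condition is also necessary.

\begin{proposition}\label{converse}
Assume Hypothesis \ref{HA}, and suppose that \eqref{gap} fails for every $\tau$. Then for $f=0$ there is a bounded continuous $g$ for which the first assertion of Theorem \ref{thexp} fails, whatever the exponent.
\end{proposition}

\begin{proof}
For each $t$, choose $h\in H$ with $\langle Qh,h\rangle=1$ and $\sigma^2:=\langle Qe^{tA^*}h,e^{tA^*}h\rangle\in(\frac14,1]$. The function $g_t=\sin\langle h,\cdot\rangle$ has mean zero under $\nu$, and
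\[
\PP_tg_t=e^{-(1-\sigma^2)/2}\sin\langle e^{tA^*}h,\cdot\rangle,\qquad\|\PP_tg_t\|_{L^2(\nu)}^2=\tfrac12e^{\sigma^2-1}(1-e^{-2\sigma^2})\ge c .
\]
By the Banach--Steinhaus theorem, there is a bounded continuous $g$ with
\[
\limsup_{T\to\infty}T\,\|\PP_Tg-\nu(g)\|_{L^2(\nu)}=\infty .
\]
Since $u(T,\cdot)=\PP_Tg$ tends to $\nu(g)$ in $L^2(\nu)$, this proves the claim.
\end{proof}

\begin{rema}\label{sharp}
(i) Hypothesis \ref{HS} cannot be relaxed to $\gamma=1/2$. Take $H=\ell^2$, $Ae_k=-ke_k$, $\Xi=\R$ and $G=\sum_{k\ge1}e_k/k$. Then $|e^{tA}|_2^2\le1/(2t)$. By Weierstrass' theorem, the functions $G^*e^{sA^*}h=\sum_kh_ke^{-ks}/k$ are dense in $L^2(\R_+)$. So they can put almost all their mass on $[\tau,\infty)$, and \eqref{gap} fails for every $\tau$.

(ii) Hypothesis \ref{Hpt} cannot be dropped. Take $H=\R$, $A=-1$ and $G=0$. If $f=0$, then $u(T,x)=g(e^{-T}x)$, and an exponential rate forces $g$ to be H\"older at $0$. If $g=0$ and $f(x,z)=1/\log(e+1/|x|)$, then $u(T,0)=0$ while $u(T,1)\sim\log T$, so that the pointwise expansion itself fails.
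\end{rema}

\subsection{Polynomial rate for a general stable drift}

We now make no assumption on $(A,G)$ beyond Hypothesis \ref{HA}. For $\alpha\in(0,1]$ and $m\ge0$, let
\[
[\phi]=\sup_{x\ne y}\frac{|\phi(x)-\phi(y)|}{(1+|x|+|y|)^m|x-y|^\alpha}.
\]

\begin{hypo}\label{Hh}
$[g]+\sup_z[f(\cdot,z)]<\infty$. We take $\mu\ge m+\alpha$, as we may.
\end{hypo}

\begin{theorem}\label{thpol}
Assume Hypotheses \ref{HA}, \ref{Hf} and \ref{Hh}, and let $p=2\alpha\eta/l^2$. There is a unique ergodic solution $(v,\lambda)$ with $[v]<\infty$, and there is $L\in\R$ such that
\[
|u(T,x)-\lambda T-v(x)-L|\le C(1+|x|)^{m+\alpha}\,\frac{(\log T)^{m+1+3p}}{T^p},\qquad T\ge2,\ x\in H .
\]
The constant $C$ depends on $f$ and $g$ only through $l$, $\alpha$, $m$ and a bound on $[g]+\sup_z[f(\cdot,z)]$.
\end{theorem}

\begin{proof}
As in \cite{FHT}, apply \eqref{lin} to the solutions started from two different points. By \eqref{mom},
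\begin{align}\label{hold}
\sup_{T\ge0}\,[S_T\phi]\le C(1+[\phi]).
\end{align}
Let $[\phi],[\psi]\le K$ and $w_t=S_t\phi-S_t\psi$, and let constants depend on $K$. Then $[w_t]\le C$. Write $\varepsilon(T)=(\log T)^{m+1+3p}T^{-p}$. We claim that there is a constant $\ell$ with
\begin{align}\label{claim}
|w_T(x)-\ell|\le C(1+|x|)^{m+\alpha}\varepsilon(T),\qquad T\ge2 .
\end{align}

Fix a large $T$ and put
\[
s=\frac2{l^2}(\log T-3\log\log T),\qquad\kappa_0=\kappa(l\sqrt s)\ge c\,\frac{(\log T)^{5/2}}T .
\]
Let $B$ be the ball of radius $s$ centred at $0$, and let $\omega(t)=\sup_Bw_t-\inf_Bw_t$. Take $x,y\in B$. By \eqref{rep},
\[
w_{t+s}(x)=\E[Dw_t(X_s^x)],\qquad w_{t+s}(y)=\E[D'w_t(X_s^y)],
\]
where $D,D'$ are the densities at time $s$ of two elements of $\BB$. By Lemma \ref{overlap}, there is $D_0$ with $0\le D_0\le D\wedge D'$ and $\E D_0=\kappa_0$. Set $\bar w=w_t-w_t(0)$. Then
\[
w_{t+s}(x)-w_{t+s}(y)=\E\big[D_0(\bar w(X_s^x)-\bar w(X_s^y))\big]+\E[(D-D_0)\bar w(X_s^x)]-\E[(D'-D_0)\bar w(X_s^y)].
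\]
For large $T$, both $X_s^x$ and $X_s^y$ lie in $B$ on the event $\{|X_s^0|\le s/2\}$. Since $|\bar w(\cdot)|\le C(1+|\cdot|)^{m+\alpha}$, \eqref{mom} shows that the complement of this event contributes at most $Ce^{-cs^2}$. On the event, the first term contributes at most $C\kappa_0s^{m+1}e^{-\alpha\eta s}$, and the other two together at most $(1-\kappa_0)\omega(t)$. Thus
\[
\omega(t+s)\le(1-\kappa_0)\omega(t)+C\kappa_0s^{m+1}e^{-\alpha\eta s}+Ce^{-cs^2}.
\]
Iterate this $n=\lfloor T/s\rfloor$ times, starting from $\omega(T-ns)\le Cs^{m+1}$. Since $n\kappa_0\ge c(\log T)^{3/2}$ and $e^{-\alpha\eta s}=(\log T)^{3p}T^{-p}$,
\[
\omega(T)\le Cs^{m+1}(e^{-n\kappa_0}+e^{-\alpha\eta s})+C\kappa_0^{-1}e^{-cs^2}\le C\varepsilon(T).
\]
Now let $t\ge T$ and $x\in H$. By \eqref{rep} and \eqref{mom},
\begin{align*}
|w_{T+t}(x)-w_T(0)|&\le\E^\beta|w_T(X_t^x)-w_T(X_t^0)|+\E^\beta|w_T(X_t^0)-w_T(0)|\\
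&\le C(1+|x|)^{m+\alpha}e^{-\alpha\eta T}+\omega(T)+Ce^{-cs^2}\le C(1+|x|)^{m+\alpha}\varepsilon(T).
\end{align*}
Hence $w_T(x)$ converges to a limit $\ell$ independent of $x$, and \eqref{claim} holds for large $T$. For the remaining $T$ it follows from $|w_T(x)-w_0(0)|\le C(1+|x|)^{m+\alpha}$, which is a consequence of \eqref{rep}.

Take $\phi=u(t,\cdot)$ and $\psi=g$. By \eqref{hold}, the constant in \eqref{claim} does not depend on $t\ge0$. So $u(T,\cdot)-u(T,0)$ is Cauchy in $\CC_\mu$. Its limit $v$ satisfies $v(0)=0$ and $[v]\le C$. The function
\[
S_tv-v=\lim_{T\to\infty}\big(u(T+t,\cdot)-u(T,\cdot)\big)
\]
is constant in $x$, and additive and locally bounded in $t$. It is therefore of the form $\lambda t$. The estimate of the theorem is \eqref{claim} with $\phi=g$ and $\psi=v$. Applying it with another ergodic solution in place of $g$ gives uniqueness.
\end{proof}

\begin{rema}
This proof uses the forward equation only through \eqref{mom}. It therefore applies when a bounded Lipschitz drift $F$ is added, provided that $A+F+\eta I$ is dissipative. We do not know whether Theorem \ref{thexp} extends to such drifts when they are not of the form $GF_0$.
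\end{rema}

\subsection{Optimality of the polynomial rate}

Fix $\eta,l>0$ and $\alpha\in(0,1]$. We take $H=L^2(\R_+)$, $\Xi=\R$ and
\begin{align}\label{shift}
(e^{tA}x)(r)=e^{-\eta t}x(r-t)1_{\{r>t\}},\qquad G(r)=e^{-\eta r}1_{[0,1]}(r).
\end{align}
Hypothesis \ref{HA} holds, and $\langle Ax,x\rangle=-\eta|x|^2$ on $D(A)$. Let $x_*=-l\int_0^\infty e^{sA}G\der s$.

\begin{theorem}\label{thlow}
Let $A$ and $G$ be given by \eqref{shift}.
\begin{enumerate}
\item There are bounded $f$ and $g$ satisfying Hypotheses \ref{Hf} and \ref{Hh} with $m=0$, for which $v=0$, $\lambda=L=0$ and
\[
\limsup_{T\to\infty}\frac{\log|u(T,x_*)|}{\log T}=-\frac{2\alpha\eta}{l^2}.
\]
\item The uniform estimate of Theorem \ref{thpol} holds for no exponent larger than $p$, even if $f$ is required to be convex, or concave, in $z$.
\end{enumerate}
\end{theorem}

The construction uses the linear forms $\pi_a(x)=\int_0^ae^{\eta r}x(r)\der r$, $a\ge1$, which record the noise over a window of length $a$. They satisfy
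\begin{align}\label{pi}
|\pi_a|\le Ce^{\eta a},\qquad\pi_{a+t}(e^{tA}x)=\pi_a(x),\qquad\pi_a(e^{tA}G)=k_a(t):=\min(1,(a-t)^+).
\end{align}
If $f$ acts as a drift with the same sign as $\pi_a$, that sign persists for a time of order $e^{l^2a/2}$. The next lemma makes this precise. For an integer $n$, put $T_n=\exp(l^2n^3/2-3ln^2)$.

\begin{lemma}\label{trap}
Let $a=n^3$, $b=n^2$ and $\delta>0$. Let $f$ satisfy Hypothesis \ref{Hf}, with $f(\cdot,0)=0$ and
\[
f(x,z)\le-lz+2l\delta/T_n\qquad\text{whenever }\pi_a(x)\le-1,\ 0\le z\le\delta .
\]
Let $\phi$ be continuous, with $\|\phi-\delta b\,\chi(\pi_a/b)\|_0\le\delta b/2$. If $n$ is large enough, depending only on $l$, then $S_{T_n}\phi(x_*)\le-\delta$.
\end{lemma}

\begin{proof}
The process $B_t=W_t+lt$ is a Brownian motion under $\Pb^{-l}$. By \eqref{pi},
\[
\pi_a(X_t^{x_*})=N_t-l(a-\tfrac12),\qquad N_t=\int_0^tk_a(t-s)\der B_s=\int_{a-1}^a(B_t-B_{(t-r)^+})\der r .
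\]
Let
\[
\Gamma=\delta\Big(\max_{t\le T_n}N_t-l(a-\tfrac12)+3b\Big)^+,\qquad V_t=\E^{-l}[\Gamma\,|\,\F_t]=V_0+\int_0^t\zeta_s\der B_s .
\]
Since $0\le k_a\le1$, the Clark--Ocone formula gives $0\le\zeta\le\delta$. (Apply it to the maximum over finitely many times, and pass to the limit in $L^2$.)

We first bound $V_0$. For an integer $i\ge0$, let $i'=(i+2-a)^+$. Then
\[
\max_{i\le t\le i+1}N_t\le\max_{i\le t\le i+1}(B_t-B_i)+(B_i-B_{i'})+\max_{(i'-2)^+\le r\le i'}(B_{i'}-B_r).
\]
The three terms are independent and $i-i'\le a$, so $\E^{-l}\exp(l\max_{[i,i+1]}N)\le Ce^{l^2a/2}$. Using $r^+\le e^{lr}/l$ and summing over $i\le T_n$, we obtain
\[
V_0\le C\delta\,T_n\,e^{l^2a/2}e^{-l^2a+3lb}=C\delta .
\]

Let $Y$ solve \eqref{BSDE} with $x=x_*$ and $T=T_n$. Since $f(\cdot,0)=0$, we have $|Y|\le\|\phi\|_0\le3\delta b/2$. Let $\rho$ be the first time $t\le T_n$ at which $\pi_a(X_t^{x_*})\ge-b$, with $\rho=T_n$ if there is no such time. If there is one, then $V_\rho\ge2\delta b$. If there is none, then $Y_\rho=\phi(X_{T_n}^{x_*})\le-\delta b/2$ and $V_\rho\ge0$. In both cases $Y_\rho-V_\rho\le-\delta b/2$.

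We have $-\der V_s=-l\zeta_s\der s-\zeta_s\der W_s$, and $f(X_s^{x_*},\zeta_s)+l\zeta_s\le2l\delta/T_n$ for $s<\rho$. So \eqref{lin} gives
\[
Y_0\le V_0-\delta b/2+2l\delta\le\delta(C-n^2/2)\le-\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlow}]
Put $\delta(n)=\exp(-\alpha\eta(n^3+n^2))$, so that
\begin{align}\label{ratio}
\frac{\log\delta(n)}{\log T_n}\longrightarrow-\frac{2\alpha\eta}{l^2}.
\end{align}
By \eqref{pi}, for $b\ge1$ the function $\chi(\pi_a/b)$ is $\alpha$-H\"older with constant at most $Ce^{\alpha\eta a}$. Replacing $W$ by $-W$ in \eqref{BSDE} also gives the following symmetry:
\begin{align}\label{sym}
-u(T,-x)\text{ is the solution for the data }-f(-x,z),\ -g(-x).
\end{align}

\emph{Second assertion.} With $a=n^3$, $b=n^2$ and $\delta=\delta(n)$, let
\[
f(x,z)=l\big|z+\delta\chi(\pi_a(x))\big|-l\big|\delta\chi(\pi_a(x))\big|,\qquad g=\delta b\,\chi(\pi_a/b).
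\]
These data are H\"older uniformly in $n$, $f$ is convex in $z$, and $(v,\lambda)=(0,0)$. For $0\le z\le\delta$, we have $f=-lz$ if $\pi_a(x)\le-1$ and $f=lz$ if $\pi_a(x)\ge1$. Lemma \ref{trap} and \eqref{sym} give $u(T_n,x_*)\le-\delta$ and $u(T_n,-x_*)\ge\delta$. Whatever $L$ is, the error at one of the points $\pm x_*$ is at least $\delta(n)$, and we conclude by \eqref{ratio}. For the concave case, use the data $-f(x,-z)$ and $-g$.

\emph{First assertion.} We superpose infinitely many scales, each acting on its own range of $z$. For integers $n_1<n_2<\cdots$ to be chosen, let $\delta_j=\delta(n_j)$, $I_j=(\delta_j/T_{n_j},2\delta_j)$ and
\[
f(x,z)=l\sum_{j\ge1}\chi\big(\pi_{n_j^3}(x)\big)\,\mathrm{dist}(z,\R\setminus I_j),\qquad g(x)=\sum_{j\ge1}\delta_jn_j^2\,\chi\big(n_j^{-2}\pi_{n_j^3+n_j}(x)\big).
\]
We require $T_{n_1}\ge1$, and that $n_j$ grows so fast that the $I_j$ are disjoint and $\sum_{i>j}\delta_in_i^2\le\delta_j$. Then $f$ and $g$ are bounded, $f$ is $l$-Lipschitz in $z$, and the H\"older constants of the terms are summable. As $f(\cdot,0)=0$, we have $(v,\lambda)=(0,0)$. By \eqref{sym}, $u(T,\cdot)$ is odd, so $L=0$.

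Let $f^j,g^j$ be the sums over the indices $i<j$, and let $u^j$ be the corresponding solution. It is odd, and $y(t)=\|u^j(t,\cdot)\|_0$ is nonincreasing. We claim that
\begin{align}\label{double}
y(t)\le C_j\exp(-e^{c_jt}),
\end{align}
with constants depending only on $n_1,\dots,n_{j-1}$ and the fixed parameters. For $j=1$ there is nothing to prove. Otherwise let $d=n_{j-1}^3+n_{j-1}$. The functions $f^j$ and $g^j$ depend on $x$ only through its restriction to $[0,d]$, and by \eqref{shift} so does $u^j(t,\cdot)$. Hence $\xi=u^j(t,X_d^x)$ does not depend on $x$. It is centred and bounded by $y(t)$. By \eqref{rep} with $\psi=0$, we have $2u^j(t+d,x)=u^j(t+d,x)-u^j(t+d,-x)=\E^\beta\xi-\E^{\beta'}\xi$ for some $\beta,\beta'\in\BB$. Lemma \ref{overlap} gives
\[
y(t+d)\le(1-\kappa(l\sqrt d))\,y(t),
\]
so $y(t)\to0$. Next, $f^j$ vanishes for $z$ near $0$, so $|f^j(x,z)|\le K_jz^2/2$ for some $K_j>0$. If $Y$ solves the BSDE on $[0,d]$ with driver $f^j$ and terminal value $\xi$, then $e^{\pm K_jY}$ are submartingales. By Hoeffding's lemma,
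\[
\pm u^j(t+d,x)\le K_j^{-1}\log\E e^{\pm K_j\xi}\le K_jy(t)^2/2 .
\]
So $y(t+d)\le K_jy(t)^2/2$, and \eqref{double} follows.

Thanks to \eqref{double}, we can choose the $n_j$ inductively so that, in addition, $\|u^j(n_j,\cdot)\|_0\le\delta_j$. Fix $j$ and write $n=n_j$, $a=n^3$, $b=n^2$ and $\delta=\delta_j$. We compare $u(n,x)$ with $u^j(n,x)$ by \eqref{lin}. We have $|f-f^j|\le l\delta$. By \eqref{pi}, $\pi_{a+n}(X_n^x)=\pi_a(x)+W_n$, and $\E^\beta|W_n|\le ln+\sqrt n$. Therefore, for large $j$,
\[
\|u(n,\cdot)-\delta b\,\chi(\pi_a/b)\|_0\le\delta(2+2ln+\sqrt n)\le\delta b/2 .
\]
Suppose that $\pi_a(x)\le-1$. Then $f(x,z)=-l(z-\delta/T_n)$ for $\delta/T_n\le z\le\delta$, and $f(x,z)\le lz$ for $0\le z\le\delta/T_n$. So Lemma \ref{trap} applies to $\phi=u(n,\cdot)$, and
\[
u(T_{n_j}+n_j,x_*)\le-\delta_j\qquad\text{for large }j .
\]
By \eqref{ratio}, the upper limit in the statement is at least $-2\alpha\eta/l^2$. The reverse inequality is Theorem \ref{thpol}.
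\end{proof}

\section{Application to an ergodic control problem}

Let $\mathcal U$ be a separable metric space. A control is a predictable process $a$ with values in $\mathcal U$.

\begin{hypo}\label{Hc}
The functions $R:\mathcal U\to\Xi$ and $c_0:H\times\mathcal U\to\R$ are continuous, $|R|\le l$, and
\[
[g]+\sup_a\big(|c_0(0,a)|+[c_0(\cdot,a)]\big)<\infty .
\]
\end{hypo}

Under $\Pb^{R(a)}$, the state solves $\der X_t=(AX_t+GR(a_t))\der t+G\der W_t^{R(a)}$. The finite horizon and ergodic costs are
\[
\mathcal J^T(x,a)=\E^{R(a)}\Big[\int_0^Tc_0(X_s^x,a_s)\der s+g(X_T^x)\Big],\qquad\mathcal J(x,a)=\limsup_{T\to\infty}\frac{\mathcal J^T(x,a)}T .
\]
The Hamiltonian $f(x,z)=\inf_a\{c_0(x,a)+zR(a)\}$ satisfies Hypotheses \ref{Hf} and \ref{Hh}, with $\mu=m+\alpha$.

\begin{theorem}
Assume Hypotheses \ref{HA} and \ref{Hc}. Then $\inf_a\mathcal J(x,a)=\lambda$, and
\[
\inf_a\mathcal J^T(x,a)=\lambda T+v(x)+L+r(T,x),
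\]
where $|r(T,x)|\le C(1+|x|^\mu)(\log T)^{m+1+3p}T^{-p}$ for $T\ge2$. Under Hypothesis \ref{HS} or \eqref{gap}, we have $|r(T,x)|\le C(1+|x|^\mu)e^{-\hat\eta T}$.
\end{theorem}

\begin{proof}
Taking the expectation of \eqref{BSDE} under $\Pb^{R(a)}$ gives
\[
\mathcal J^T(x,a)=u(T,x)+\E^{R(a)}\int_0^T\big(c_0(X_s^x,a_s)+Z_sR(a_s)-f(X_s^x,Z_s)\big)\der s .
\]
The integrand is nonnegative. It is at most $\varepsilon$ if $a_s$ is the first $\varepsilon$-minimiser in a fixed dense sequence of $\mathcal U$. Hence $\inf_a\mathcal J^T(x,a)=u(T,x)$. The same computation with the EBSDE, together with \eqref{mom}, gives $\inf_a\mathcal J(x,a)=\lambda$. It remains to apply Theorems \ref{thpol} and \ref{thexp}.
\end{proof}

For example, consider the heat equation on $(0,1)$ with Dirichlet conditions, driven by a single Brownian motion:
\[
\der X_t=\partial_r^2X_t\der t+b\,(a_t\der t+\der W_t),\qquad|a_t|\le l,\quad b\in L^2(0,1).
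\]
Hypothesis \ref{HS} holds with $\gamma=1/4$ and $\Lambda=1/12$. The remainder is therefore exponentially small for every profile $b$, with an exponent independent of $b$. No controllability assumption is needed.

\end{document}
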